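\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\def\bA{{\mathbb A}}
\def\bC{{\mathbb C}}
\def\bD{{\mathbb D}}
\def\bP{{\mathbb P}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\cHom{{\mathcal H}om}
\def\pt{\mathrm{pt}}
\def\id{\mathrm{id}}
\def\tw#1{\langle #1\rangle}
\DeclareMathOperator{\For}{For}
\DeclareMathOperator{\real}{real}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Perv}{Perv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\def\sect#1{\bigskip\bigskip\centerline{\bf #1}\nopagebreak\smallskip}
\def\pa#1{\medskip\noindent{\bf #1}}
\def\pf{\medskip\noindent{\it Proof.}\ }
\def\rmk{\medskip\noindent{\it Remark.}\ }

\begin{document}
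\title{A Short Proof of Saito's Theorem on Mixed Sheaves and Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\centerline{\bf Introduction}

\bigskip\noindent
Beilinson's conjectures predict that Chow groups are extension groups in a category of motivic sheaves. Saito [15] gave axioms for categories $\cM(X)$ which are candidates for this role, and called them theories of mixed sheaves. Here $X$ runs over the varieties over a subfield $k$ of $\bC$, and the coefficients lie in a field $A$ of characteristic zero. He lifted the standard functors to the derived categories $D^b\cM(X)$, and used them to define a cycle map
$$
cl:\CH_d(X,A)\to\Hom_{D^b\cM(X)}\bigl(A_X,\bD A_X(-d)[-2d]\bigr).
\leqno(0.1)
$$
For $X$ smooth of dimension $d+p$, the target is $\Ext^{2p}(A_X,A_X(p))$. His main theorem [15, (8.9)] is the following.

\medskip
{\it Suppose that all objects of the theory are of geometric origin, and that the Hodge type conjecture holds for all smooth projective varieties over $k$. Then {\rm(0.1)} is surjective for every variety $X$ and every $d$.}

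\medskip
We prove this theorem directly from the axioms, together with the lifting of the functors on which it rests (see (7.8) and (3.4)). No result of [15] is used. Besides standard facts about perverse sheaves and topological cycle classes, we need Beilinson's basic lemma, resolution of singularities and Chow's moving lemma. There are two simplifications.

The first concerns pull-backs. Their existence depends on the full faithfulness of
$$
i_*:D^b\cM(Z)\to D^b\cM(X)
\leqno(0.2)
$$
for a closed embedding $i$. The proof of this in [15, \S5], which goes back to Beilinson [1] [2], constructs logarithmic local systems, nearby and vanishing cycles, and a gluing functor with two exact sequences. The later treatments by Morel [9] and Ivorra--Morel [7] also go through vanishing cycles. We use none of these objects. The adjunction for a projection can be proved before (0.2), and it implies (0.2) for sections of projections. Since every graph is such a section, this gives all pull-backs. The same argument gives $f_!\to f_*$, so the duality theorem [15, (4.11)] is not needed either.

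The second concerns cycles. For the proof of the theorem, [15] refers to [14, II], after stating that the cycle map is compatible with pull-backs and with composition of correspondences. We consider instead the morphisms which carry algebraic classes to algebraic classes. These are trivially closed under composition, and one argument about supports produces all those we need. A Nakayama argument then shows that every morphism is of this kind. Intersection complexes and the composition of correspondences do not appear.

The remaining ideas are due to others. The direct images are Beilinson's [1]. Formula (3.2.2) is Kashiwara's (see [13] and [15, (3.8)]), and a related use of the diagonal on the affine line occurs in Nori [10]. The complex in (3.3) is a form of the usual Cousin complex. The gluing of constant objects, the weight lemma, the description of geometric origin by normal crossings, and the plan of treating higher extensions as products of first extensions follow Saito [13] [14] [15]. For the weight arguments see also Bondarko [4]. We do not treat the results of [15] on monodromy filtrations, self-duality of vanishing cycles, higher Chow groups or injectivity.

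In \S1 we recall the axioms. The four functors are constructed in \S\S2--3, and their duality and weight properties are proved in \S\S4--5. The objects of geometric origin are described in \S6, and the theorem is proved in \S7. In \S8, which the theorem does not use, we add the other standard functors.

\sect{\S1. Axioms and Topological Input}

\pa{1.1.} A variety is a separated scheme of finite type over $k$. We write $a$ for any structure morphism to $\pt=\Spec k$. A {\it theory of mixed sheaves} assigns to each variety an $A$-linear abelian category $\cM(X)$ with a faithful exact linear functor $\For:\cM(X)\to\Perv(X(\bC),A)$. The values of $\For$ are quasi-unipotent [8], and constructible for stratifications defined over $k$. An object, functor or natural morphism {\it lifts} a topological one if $\For$ carries the former to the latter. The axioms are as follows.

\smallskip
(i) The functors $\bD$, $\boxtimes$, $j^*$ for open embeddings $j$, and the cohomological functors $H^mf_*$ for affine morphisms $f$ are lifted. So are their usual compatibilities: $\bD^2=\id$, the associativity and symmetry of $\boxtimes$, the commutation of $\boxtimes$ and of $j^*$ with the other functors, the transitivity of $j^*$, the adjunction morphisms for affine open embeddings, and the isomorphism $H^mg_*H^0f_*M=H^m(gf)_*M$ when $H^rf_*M=0$ for $r\ne0$.

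(ii) For a closed embedding $i:Z\to X$, the functor $i_*=H^0i_*$ commutes with $\bD$. It identifies $\cM(Z)$ with the full subcategory of objects of $\cM(X)$ supported on $Z$.

(iii) Each object has a finite weight filtration $W$, and the functors $\Gr^W_w$ are exact with semisimple values. Weights are preserved by $j^*$, reversed by $\bD$, and added by $\boxtimes$. If $f$ is affine and $M$ has weights $\ge w$, then $H^mf_*M$ has weights $\ge w+m$.

(iv) The vector space $A$ lifts to a self-dual object $A\in\cM(\pt)$ of weight $0$, which is a unit for $\boxtimes$. For $X$ smooth of pure dimension $n$, the perverse sheaf $A_X[n]$ and the morphism $A\to H^0a_*A_X$ are lifted. For $M\in\cM(X)$ with $X$ smooth, the evaluation $\bD M\boxtimes M\to\delta_*\bD A_X$ lifts to $D^b\cM(X\times X)$, where $\delta$ is the diagonal.

\smallskip\noindent
These are the axioms of [15, \S1], except for (1.6.8) there, which we do not need. By faithfulness, identities between morphisms of $\cM(X)$ can be checked topologically.

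\pa{1.2.} Put $D(X)=D^b\cM(X)$. Composing with the realization functor of [3, 3.1] gives $\For:D(X)\to D^b_c(X(\bC),A)$. This functor takes cohomology to perverse cohomology. Hence it is {\it conservative}: a morphism is invertible if its image is.

The realization functor has the following property ([1, Appendix], [9, Appendix]). If a standard functor $F$ takes each term of a bounded complex $K$ of perverse sheaves to a perverse sheaf, then, naturally in $K$ and $F$,
$$
F(\real K)=\real(FK).
\leqno(1.2.1)
$$
In particular $\bD$, $\boxtimes$ and $j^*$ lift to the categories $D(X)$ termwise.

We also use Artin's theorem [3, 4.1]. For affine $f$, the topological functor $f_*$ is right $t$-exact and $f_!$ is left $t$-exact. Both are $t$-exact if $f$ is moreover quasi-finite.

\pa{1.3.~Lemma.} {\it Let $F,G$ lift a pair of adjoint functors. If the unit and the counit lift, then $F$ is left adjoint to $G$.}

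\pf The composites $F\to FGF\to F$ and $G\to GFG\to G$ are invertible by conservativity. So the two maps between $\Hom(FN,M)$ and $\Hom(N,GM)$ have bijective composites in both orders.

\pa{1.4.~Beilinson's basic lemma} ([1, Lemma 3.3 and its proof]). {\it Let $P$ be a perverse sheaf on $X(\bC)$. Fix finitely many affine open subvarieties $U\subset X$ and finitely many morphisms $f:X\to Y$. Then $X$ has a finite covering by affine open subvarieties $j:V\to X$ such that all the complexes $(f|_U)_*\bigl((j_!j^*P)|_U\bigr)$ are perverse.}

\medskip
We recall the reason. Extend each $f$ to compactifications $\bar f:\bar X\to\bar Y$. Given an affine open $V_0\subset X$, choose a projective compactification $v:V_0\to\bar V$ such that the inclusion extends to $\rho:\bar V\to\bar X$. Let $u:\rho^{-1}(U)\to\bar V$ be the inclusion. Then $Q=u_*u^*v_!(P|_{V_0})$ is perverse. Take $V=V_0\setminus H$ for a general hyperplane section $H$ of $\bar V$, which can be defined over the infinite field $k$ and can avoid a given point. Restriction to $H$ commutes with $u_*$ on this object. So the complex in question is the restriction to $Y$ of $(\bar f\rho|_{\bar V\setminus H})_!Q$. Since $U$ and $\bar V\setminus H$ are affine, it is perverse by Artin's theorem.

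\sect{\S2. Direct Images}

\pa{2.1.} For an affine open embedding $j$, the functors $j_*=H^0j_*$ and $j_!=\bD j_*\bD$ are exact. A covering as in (1.4) thus gives an exact functor with a natural surjection
$$
TM=\textstyle\bigoplus j_!j^*M\to M.
\leqno(2.1.1)
$$

Let $f:X\to Y$ be a morphism. Cover $X$ by finitely many open subvarieties $U_i$ which are affine over $Y$, and put $U_I=\bigcap_{i\in I}U_i$ and $f_I=f|_{U_I}$. Call $M\in\cM(X)$ {\it acyclic} if $H^mf_{I*}(M|_{U_I})=0$ for all $m\ne0$ and $I\ne\emptyset$. By (1.4), every $M$ is a quotient of an acyclic object $TM$. The $H^mf_{I*}$ vanish outside a fixed range $-r\le m\le0$, so every bounded complex has a bounded left resolution with acyclic terms. Hence $D(X)$ is the localization of the homotopy category of such complexes $K$. We define $f_*K$ as the total complex of the \v Cech double complex
$$
\textstyle\bigoplus_{|I|=p+1}H^0f_{I*}(K^q|_{U_I})\qquad(p\ge0).
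\leqno(2.1.2)
$$

\pa{2.2.~Proposition.} {\it This defines a triangulated functor $f_*:D(X)\to D(Y)$ lifting the direct image. It is compatible with composition, with restriction to open subvarieties of $Y$, and with $\boxtimes$. For affine $f$, its cohomology functors are the given $H^mf_*$. The dual assertions hold for $f_!=\bD f_*\bD$.}

\pf Apply (1.2.1) to the \v Cech resolution of $\For K$. This shows that (2.1.2) lifts $f_*$, so it preserves quasi-isomorphisms. Two coverings are compared by projecting from the \v Cech complex of their union, and the projections are invertible by conservativity.

For $g:Y\to Z$, take affine coverings $\{U_i\}$ of $X$ and $\{V_j\}$ of $Y$. By (1.4) we may require the terms of $K$ to be also $gf$-acyclic on all $U_I$ and $U_I\cap f^{-1}V_J$. Then $g_*f_*K$ is the \v Cech complex for $gf$ indexed by both $I$ and $J$. The augmentation $(gf)_*K\to g_*f_*K$ is invertible by conservativity. These isomorphisms are associative because augmentations commute.

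Restriction and $\boxtimes$ commute with (2.1.2) termwise, if we use the induced coverings. For affine $f$, use the trivial covering. The two cohomological functors then agree in degree $0$, and in other degrees they vanish on acyclic objects. So they coincide.

\pa{2.3.} Let $j:U\to X$ be an open embedding with complement $Z$. Every object is acyclic for $j$. The \v Cech augmentations give $\id\to j_*j^*$ and $j^*j_*\simeq\id$. By (1.3) and duality, $j_*$ and $j_!$ are the right and left adjoints of $j^*$.

For a complex $K$, let $K_Z$ be the mapping cone of $j_!j^*K\to K$. It belongs to the kernel $D_Z(X)$ of $j^*$, and by adjunction
$$
\Hom(K_Z,L)=\Hom(K,L)\quad\text{for }L\in D_Z(X).
\leqno(2.3.1)
$$
The functor $K\mapsto K_Z$ is given by a {\it finite complex of exact functors}. Its terms are the identity and direct sums of functors $j_{I!}j_I^*$, where the $j_I$ are affine open embeddings.

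\sect{\S3. Pull-Backs}

\pa{3.1.~Definition.} A {\it constant object} on $X$ is an object $A_X\in D(X)$ with a morphism $\eta:A\to a_*A_X$ such that the induced morphism $A_{X(\bC)}\to\For A_X$ is invertible. Affine spaces have constant objects by (1.1)(iv).

\pa{3.2.~Proposition.} {\it Assume that $X$ has a constant object, and let $p:X\times Y\to Y$ be the projection.

{\rm(i)} The functor $p^*N=A_X\boxtimes N$ is left adjoint to $p_*$.

{\rm(ii)} If $s$ is a section of $p$ with image $S$, then $s_*:D(Y)\to D_S(X\times Y)$ is an equivalence, with inverse $p_*$.}

\pf The unit lifts to $\eta\boxtimes N:N\to p_*p^*N$. We first show that the topological isomorphism
$$
(p^*N)_S\simeq s_*N
\leqno(3.2.1)
$$
lifts, naturally in $N\in D(Y)$. Fix a complex representing $A_X$. By (2.3), the left side is computed by a finite complex $F^\bullet$ of exact functors on $\cM(Y)$. For $N\in\cM(Y)$, the complex $F^\bullet N$ has cohomology only in degree $0$, and it is supported on $S$, because this holds topologically. So $H^0F^\bullet=s_*\Phi$ for an exact endofunctor $\Phi$ of $\cM(Y)$, by (1.1)(ii). Apply the quasi-isomorphisms of complexes of functors
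$$
F^\bullet\leftarrow\tau_{\le0}F^\bullet\to s_*\Phi
$$
termwise to a bounded complex $N$. This gives $(p^*N)_S\simeq s_*\Phi N$ on $D(Y)$. The composite
$$
N\to p_*p^*N\to p_*(p^*N)_S\simeq\Phi N
$$
is invertible by conservativity. We obtain (3.2.1), and hence a morphism $r_s:p^*N\to s_*N$ such that $N\to p_*p^*N\to p_*s_*N=N$ is the identity. By the topological adjunction, this property forces $r_s$ to lift the restriction morphism.

Now $\delta(x,y)=(x,x,y)$ is a section of the projection $X\times(X\times Y)\to X\times Y$ which forgets the first factor. For $M\in D(X\times Y)$, the counit lifts to
$$
p^*p_*M=(\id\times p)_*(A_X\boxtimes M)\xrightarrow{\ r_\delta\ }(\id\times p)_*\delta_*M=M.
\leqno(3.2.2)
$$
So (i) follows from (1.3).

By (3.2.1), (2.3.1) and (i), we have bijections
$$
\Hom(s_*N,s_*N')\to\Hom(p^*N,s_*N')\to\Hom(N,N').
$$
Their composite is induced by $p_*$, and $p_*s_*=\id$. So $s_*$ is fully faithful. Its essential image is triangulated and contains the objects of $\cM(X\times Y)$ supported on $S$. These generate $D_S(X\times Y)$.

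\pa{3.3.~Proposition.} {\it Every variety has a constant object.}

\pf Let $K=A_{\bA^n}$, and let $Z\subset\bA^n$ be closed of dimension $\le d$. We claim that $K_Z$ is isomorphic to a bounded complex in degrees $\le d$ whose {\it terms} are supported on $Z$. We use induction on $d$, the case $Z=\emptyset$ being trivial.

Choose a polynomial $g$ such that $Z'=Z\cap\{g=0\}$ has dimension $<d$, and $(Z\setminus Z')_{\rm red}$ is empty or smooth of pure dimension $d$. By (2.3) and Artin's theorem there is a distinguished triangle
$$
P[-d]\to K_Z\to K_{Z'}\to P[1-d],
$$
where $P\in\cM(\bA^n)$ is supported on $Z$. Represent $K_{Z'}$ by a complex $C$ in degrees $\le d-1$ as in the claim. The last arrow factors through $(H^{d-1}C)[1-d]$, so it is a morphism of complexes. Its shifted cone proves the claim.

For a closed embedding $i:X\to\bA^n$, the claim and (1.1)(ii) give $K_X\simeq i_*A_X$ for some $A_X\in D(X)$. Together with $A\to a_*K\to a_*K_X=a_*A_X$, this is a constant object.

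By induction on the size of an affine covering, it remains to treat $X=U\cup V$, where the open subvarieties $U,V$ have constant objects. Their restrictions to $U\cap V$ both corepresent $\Hom(A,a_*(-))$ by (3.2)(i). So they are isomorphic, compatibly with $\eta$. Put
$$
A_X=\Cone\bigl(j_{U*}A_U\oplus j_{V*}A_V\to j_{U\cap V*}A_{U\cap V}\bigr)[-1],
$$
using the difference of the restrictions. Then $(\eta_U,\eta_V)$ factors through $a_*A_X$. The resulting pair restricts to the given pairs on $U$ and $V$, so it is a constant object.

\pa{3.4.~Theorem.} {\it For every morphism $f:X\to Y$, the functor $f_*$ has a left adjoint $f^*$, and $f_!$ has the right adjoint $f^!=\bD f^*\bD$. These functors are compatible with composition and $\boxtimes$. For a closed embedding $i:Z\to X$, the functor $i_*:D(Z)\to D_Z(X)$ is an equivalence, and $i_*i^*K=K_Z$. For a cartesian square, $g^*f_!=f'_!g'^*$. All these functors, adjunctions and isomorphisms lift the topological ones.}

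\pf Let $q,p$ be the projections of $X\times Y$ to $X,Y$. The graph $\gamma$ of $f$ is a section of $q$, and $f=p\gamma$. By (3.3), Proposition (3.2) applies to both projections. In view of (2.3.1), the left adjoint of $f_*=p_*\gamma_*$ is
$$
f^*N=q_*\bigl((A_X\boxtimes N)_{\gamma(X)}\bigr).
\leqno(3.4.1)
$$
The same formula describes the topological adjunction.

Compatibility with composition follows by adjunction. The morphism $(f\times\id)^*(N\boxtimes L)\to f^*N\boxtimes L$ given by adjunction is invertible by conservativity. So is $i^*i_*\to\id$. Thus $i_*$ is fully faithful, its image is $D_Z(X)$ as in (3.2), and $i_*i^*K=K_Z$ by (2.3.1).

For base change we may assume that $g$ is a projection or a closed embedding. In the first case the assertion is the compatibility of $f_!$ with $\boxtimes$. In the second case let $j,j'$ be the open complements of $g,g'$. Then $g^*f_!j'_!=0$, since $f_!j'_!$ factors through $j_!$. Hence $g^*f_!=g^*f_!g'_*g'^*=g^*g_*f'_!g'^*=f'_!g'^*$.

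\rmk We have $A_X=a^*A$. We put $\omega_X=\bD A_X=a^!A$. Direct images by closed embeddings will often be omitted.

\sect{\S4. Duality}

\pa{4.1.~Proposition.} {\it The natural morphism $f_!\to f_*$ lifts. It is invertible if $f$ is proper.}

\pf Factor $f$ through its graph. For a closed embedding use (1.1)(ii). For a projection, formula (3.2.2) with $!$ in place of $*$ in the direct images gives $p^*p_!\to\id$, and hence $p_!\to p_*$. This lifts the natural morphism, since the latter is compatible with composition and $\boxtimes$. The last assertion follows by conservativity.

\pa{4.2.~Definition.} Let $A(-1)=H^2a_!A_{\bA^1}=H^2a_!A_{\bP^1}$, and let $A(1)$ be its dual. They are inverse to each other under $\boxtimes$, by the evaluation on $\pt$. So we have Tate twists $K(n)$, which commute with the four functors. We write $K\tw n=K(n)[2n]$.

\pa{4.3.~Proposition.} {\it If $X$ is smooth of pure dimension $n$, the orientation isomorphism $A_X\tw n\simeq\omega_X$ lifts.}

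\pf By definition $a_*\omega_{\bA^1}=A\tw1$, and the counit $a^*a_*\omega_{\bA^1}\to\omega_{\bA^1}$ is invertible by conservativity. Taking external products proves the assertion for affine spaces.

Locally, $X$ is the fiber $i:g^{-1}(0)\to V$ of a smooth morphism $g:V\to\bA^c$, with $V$ open in $\bA^{n+c}$. Apply $g^*(-)\tw n$ to the morphism $\omega_{\{0\}}\to\omega_{\bA^c}=A_{\bA^c}\tw c$. By base change we get $i_!A_X\tw n\to\omega_V$. Its adjoint $A_X\tw n\to\omega_X$ lifts the orientation, because complex orientations are multiplicative.

Up to a shift, these local lifts are morphisms in the abelian categories $\cM$. They agree on overlaps by faithfulness, so they glue by the \v Cech resolution.

\sect{\S5. Weight}

\pa{5.1.~Lemma.} {\it Let $M,N\in\cM(X)$ be pure of weights $v,w$, and let $\alpha\in\Ext^m(M,N)$.

{\rm(i)} If $v<w+m$, then $\alpha=0$.

{\rm(ii)} If $v=w+m$ and $m>0$, then $\alpha$ factors through the class of an extension $0\to N\to E\to N'\to0$ with $N'$ pure of weight $w+1$.}

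\pf We use induction on $m$, the case $m\le0$ being clear. For $m>0$, the Yoneda description of $\Ext$ gives an injection $N\to E$ which kills $\alpha$. Divide $E$ by $W_{w-1}E$, and then by a complement of $N$ in the semisimple object $\Gr^W_wE$. We may thus assume $N=W_wE$. Then $\alpha$ comes from some $\beta\in\Ext^{m-1}(M,E/W_wE)$.

In case (i), this group vanishes by induction. In case (ii), we have $\Ext^{m-1}(M,E/W_{w+1}E)=0$ by (i). So $\beta$ comes from $\Ext^{m-1}(M,\Gr^W_{w+1}E)$, and $W_{w+1}E$ is the required extension.

\pa{5.2.} A complex $K$ has weights $\le w$ (resp.\ $\ge w$) if each $H^mK$ has weights $\le w+m$ (resp.\ $\ge w+m$). By (5.1)(i) and d\'evissage,
$$
\Hom(K,L)=0\quad\text{if $K$ has weights $\le0$ and $L$ has weights $\ge1$.}
\leqno(5.2.1)
$$
If $K$ is pure of weight $0$, the connecting morphisms of its truncation triangles therefore vanish, and
$$
K\simeq\textstyle\bigoplus_m(H^mK)[-m].
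\leqno(5.2.2)
$$

\pa{5.3.~Proposition.} {\it The complex $A\tw1$ is pure of weight $0$, and so is $A_X$ for smooth $X$. For every $X$, the complex $a_*\omega_X$ has weights $\ge0$. If $X$ is smooth and projective, then $h(X):=a_*A_X$ is pure of weight $0$.}

\pf Let $X$ be smooth and affine of pure dimension $n$, and let $Q$ be the quotient of $A_X[n]$ by $W_n$. By (1.1)(iii) and (5.2.1),
$$
\Hom(A_X[n],Q)=\Hom(A,a_*Q[-n])=0.
$$
So $Q=0$. Hence $A_X$ has weights $\le0$ for every smooth $X$.

On $\bA^1$, the simple object $A_{\bA^1}[1]$ has a nonsplit extension by the simple object $A_{\{0\}}$, namely $j_!A_{\bA^1\setminus\{0\}}[1]$. Since $A_{\{0\}}$ has weight $\ge0$, (5.1)(i) shows that $A_{\bA^1}[1]$ has weight $\ge1$. So $A_{\bA^1}$ is pure of weight $0$. The same holds for its dual $A_{\bA^1}\tw1$, and hence for $A\tw1$. Now (4.3) gives the purity of $A_X$ for all smooth $X$.

For $X$ smooth and affine, $a_!A_X$ has weights $\le0$ by the dual of (1.1)(iii). This extends to all $X$ by stratification and the triangles $a_!A_U\to a_!A_X\to a_!A_{X\setminus U}$. Dually, $a_*\omega_X$ has weights $\ge0$. The last assertion follows from these two bounds, (4.1) and (4.3).

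\sect{\S6. Geometric Origin}

\pa{6.1.~Definition.} The objects {\it of geometric origin} form the smallest class which contains $A\in\cM(\pt)$ and is stable under subquotients, finite direct sums, and the functors $H^mf_*$, $H^mf_!$, $H^mf^*$, $H^mf^!$.

\rmk This class is itself a theory of mixed sheaves, so the hypothesis that all objects are of geometric origin can always be arranged. Indeed, the definition is self-dual. Stability under $\boxtimes$ holds because $\boxtimes$ is exact and commutes with the four functors. The constructions of \S\S2--3 do not use the evaluation, so they apply to the subcategories, compatibly with the inclusions. By adjunction, the evaluation then amounts to a morphism $H^0a_!\delta^*(\bD M\boxtimes M)\to A$, since the higher cohomology objects vanish topologically. This morphism lies in the full subcategory.

\pa{6.2.~Proposition.} {\it Every object of geometric origin in $\cM(\pt)$ is a subquotient of a finite direct sum of objects $H^ma_*P$ of the following kind: $P\in\cM(Y)$ with $Y$ smooth and projective, and each $\Gr^W_iP$ is a direct sum of objects $A_S(r)[\dim S]$ with $S\subset Y$ smooth, connected and closed.}

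\pf A {\it word} on $Y$ is a finite composite of functors $j_!j^*$ and $j_*j^*$, where the $j$ are affine open embeddings into $Y$. Words are exact. By (4.1) they commute with proper direct images, the open sets being replaced by their inverse images.

A {\it test complex} on $\bA^n$ is a finite direct sum of complexes
$$
\pi_*\Theta(A_Y)(r)[m],
\leqno(6.2.1)
$$
where $Y$ is smooth, connected and quasi-projective, $\pi:Y\to\bA^n$ is proper, and $\Theta$ is a word. Test complexes are stable under $\bD$, words, and $A_{\bA^{n'}}\boxtimes(-)$. They are also stable under $g_*$ for any $g:\bA^n\to\bA^{n'}$. Indeed, by [6] we can extend $g\pi$ to a proper morphism on a smooth quasi-projective $\bar Y$, where $u:Y\to\bar Y$ is the complement of a divisor. The open sets of $\Theta$ define a word $\bar\Theta$ on $\bar Y$, and $u_*\Theta(A_Y)=u_*u^*\bar\Theta(A_{\bar Y})$.

Let $\cS(\bA^n)$ consist of the subquotients of the objects $H^0K$, for test complexes $K$. We show that $\cS$ is stable under $H^mg_*$. Let $M=M'/M''$ with $M''\subset M'\subset H^0K$. By (1.4), choose $T$ as in (2.1.1) so that $g_*T$ takes $M''$, $M$, $H^0K/M'$ and all $H^mK$ into $\cM(\bA^{n'})$. Then $g_*TM$ is a subquotient of $g_*TH^0K=H^0g_*TK$. So it belongs to $\cS$, as does its quotient $H^0g_*M$. For $m<0$, the object $H^mg_*M$ embeds in $H^{m+1}g_*\Ker(TM\to M)$, and this kernel belongs to $\cS$. We conclude by descending induction on $m$.

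For a closed embedding $i:X\to\bA^n$, let $\cS(X)$ consist of the $M$ with $i_*M\in\cS(\bA^n)$. Morphisms of affine varieties extend to the ambient affine spaces. So this is independent of $i$, and is stable under $H^mf_*$. It is also stable under $H^mf^*$. Indeed, given $f:X'\to X$ and a closed embedding $i':X'\to\bA^{n'}$, embed $X'$ in $\bA^{n'}\times\bA^n$ by $(i',if)$. The direct image of $f^*M$ is $(A_{\bA^{n'}}\boxtimes i_*M)_{X'}$, and the terms of this complex belong to $\cS$ by (2.3).

For arbitrary $X$, let $\cS(X)$ consist of the $M$ whose restriction to each affine open $U$ lies in $\cS(U)$. It suffices to test one finite affine covering $\{U_i\}$, since $M|_U$ embeds in the sum of the direct images of the $M|_{U\cap U_i}$. So $\cS$ is stable under $\bD$, under all $H^mf^*$, and under $H^mf_*$ for affine $f$. For general $f$ and $M\in\cS(X)$, the resolution in (2.1) has its terms in $\cS$, and then so does (2.1.2). Thus $\cS$ is stable under all $H^mf_*$, and contains every object of geometric origin.

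It remains to examine (6.2.1) for $n=0$, so that $Y$ is projective. We may assume that the open sets of $\Theta$ are nonempty. By [6], choose a birational morphism $\rho:Y'\to Y$ with $Y'$ smooth and projective, such that the inverse images of their complements lie in a divisor with strict normal crossings $\bigcup D_l$. By (4.1) and (4.3) there are morphisms $A_Y\to\rho_*A_{Y'}\to A_Y$, and their composite lifts the identity. So $a_*\Theta(A_Y)$ is a direct factor of the corresponding complex for $Y'$, and we may assume $Y=Y'$.

Now $\Theta$ is a composite of functors $j_!j^*$ and $j_*j^*$ with $j:Y\setminus D_l\to Y$. Let $S$ be $Y$ or a component of an intersection of the $D_l$, and let $s=\dim S$. If $S\subset D_l$, both functors kill $A_S[s]$. Otherwise we have the exact sequence
$$
0\to A_{S\cap D_l}[s-1]\to j_!j^*A_S[s]\to A_S[s]\to0
$$
and its dual. So $P=\Theta(A_Y)(r)[\dim Y]$ is an iterated extension of Tate twists of the objects $A_S[s]$. These are pure by (5.3). As $\Gr^W_iP$ is semisimple, it is the direct sum of those of weight $i$.

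\sect{\S7. Cycle Class}

\pa{7.1.~Definition.} Put
$$
C_d(X)=\Hom(A_X,\omega_X\tw{-d})=\Hom(A,a_*\omega_X\tw{-d}).
$$
This is the target of (0.1). For $Z\subset X$ closed, localization gives an exact sequence
$$
C_d(Z)\to C_d(X)\to C_d(X\setminus Z)\to0,
\leqno(7.1.1)
$$
since the next term $\Hom(A,a_*\omega_Z\tw{-d}[1])$ vanishes by (5.3) and (5.2.1).

If $\dim Z\le d$, then $a_*\omega_Z\tw{-d}$ has no cohomology in negative degrees. So $C_d(Z)=\Hom(A,H^0(a_*\omega_Z\tw{-d}))$. This group embeds in the Borel--Moore homology of $Z(\bC)$ in degree $2d$, and it does not change if a closed subset of dimension $<d$ is removed. By (4.3), the fundamental class of an integral $Z$ of dimension $d$ therefore lifts uniquely to $[Z]\in C_d(Z)$. For $Z\subset X$, its image in $C_d(X)$ is $cl[Z]$. By this uniqueness, the definition agrees with that of [15]. The $A$-linear combinations of such classes are called {\it algebraic}.

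The map $cl$ respects rational equivalence. Indeed, let $V\subset X\times\bA^1$ be closed and integral of dimension $d+1$, dominating $\bA^1$, and let $p$ be the projection to $X$. Then $cl[V]$ is a composite $p^*A_X\to A_V\to p^*\omega_X\tw{-d}$. Since $\id\to p_*p^*$ is invertible, it is the pull-back of some $\beta\in C_d(X)$. Restricting to $t=0$ or $1$ expresses $\beta$ as the image of an element of $\Hom(A_{V_t},\omega_X\tw{-d})=C_d(V_t)$. This element is the class of the cycle $[V_t]$, because this holds topologically [5, \S\S19.1--2]. So $cl[V_0]=cl[V_1]$.

\pa{7.2.~Definition.} For $S$ smooth and projective of pure dimension $n$, we have $C_{n-p}(S)=\Hom(A,h(S)\tw p)$. The {\it Hodge type conjecture} for $S$ says that, for every $p$, the algebraic classes map onto $\Hom(A,H^0(h(S)\tw p))$.

In the rest of this section we assume the conjecture for all smooth projective varieties over $k$. We also assume that every object is of geometric origin.

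\pa{7.3.~Lemma.} {\it A class in $C_d(X)$ is algebraic if and only if it vanishes outside a closed subset of dimension $\le d$.}

\pf Let $\dim Z\le d$. By (7.1), $C_d(Z)$ is the direct sum of the groups $C_d$ of smooth projective models of the $d$-dimensional components of $Z$. By the conjecture for $p=0$, it is spanned by the fundamental classes. Now apply (7.1.1).

\pa{7.4.~Definition.} Let $\cP$ be the category whose objects are finite direct sums $K=\bigoplus h(S_i)\tw{p_i}$, where the $S_i$ are given smooth connected projective varieties, and whose morphisms are those of $D(\pt)$. An element of $\Hom(A,K)$ is algebraic if its components are. A morphism of $\cP$ is {\it good} if composition with it preserves algebraic classes. Good morphisms are closed under linear combinations, direct sums and composition.

A morphism in $D(\pt)$ is a {\it ghost} if it is zero on cohomology. Decompose the pure complexes of weight $0$ as in (5.2.2). Since negative extension groups vanish, a ghost between such complexes has nonzero components $(H^iK)[-i]\to(H^jL)[-j]$ only for $j<i$. Hence, for pure complexes of weight $0$,
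$$
\text{a composite of $r$ ghosts has nonzero components only for $j\le i-r$.}
\leqno(7.4.1)
$$

\pa{7.5.~Lemma.} {\it Let $S,T$ be smooth connected projective varieties. Let $f:Z\to S$ and $g:Z\to T$ be morphisms, with $Z$ projective of dimension $\le n$. For every $\tau:g_*A_Z\to\omega_T\tw{-n}$ in $D(T)$ and every $p$, the composite
$$
h(S)\tw p\to a_*A_Z\tw p\xrightarrow{\ a_*\tau\ }a_*\omega_T\tw{p-n}=h(T)\tw{\dim T+p-n}
$$
is good.}

\pf The closed set $S_e$ of points over which the fiber of $f$ has dimension $\ge e$ has dimension $\le n-e$. By Chow's moving lemma [12], every cycle on $S$ is rationally equivalent to one meeting the finitely many $S_e$ properly. (If this requires a finite extension of $k$, push the cycle forward and divide by the degree.) So an algebraic class $\alpha:A_S\to A_S\tw p$ vanishes outside a closed set $B$ with $\dim f^{-1}(B)\le n-p$. The image of $\alpha$ in $C_{n-p}(T)$ is
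$$
A_T\to g_*A_Z\xrightarrow{\ g_*f^*\alpha\ }g_*A_Z\tw p\xrightarrow{\ \tau\ }\omega_T\tw{p-n}.
$$
The middle arrow vanishes outside $g(f^{-1}(B))$. So the image is algebraic by (7.3).

\pa{7.6.~Corollary.} {\it For $K,L\in\cP$, every family of morphisms $H^mK\to H^mL$ is induced by a good morphism $K\to L$.}

\pf We may assume $K=h(S)\tw p$ and $L=h(T)\tw q$. By the dual of the evaluation on $\pt$, the family defines, with the usual signs, a morphism
$$
A\to H^0(\bD K\boxtimes L)=H^0\bigl(h(S\times T)\tw{\dim S+q-p}\bigr).
$$
By the conjecture, it is the class of a linear combination of integral subvarieties $Z\subset S\times T$ of dimension $n=\dim T+p-q$. For each $Z$, apply (7.5) to the projections $f,g$ and to
$$
\tau:g_*A_Z\xrightarrow{\ [Z]\ }g_*\omega_Z\tw{-n}=g_!g^!\omega_T\tw{-n}\to\omega_T\tw{-n}.
$$
The resulting good morphism acts on Betti cohomology by $x\mapsto g_*(f^*x\cap[Z])$, which is the usual action of the class of $Z$. The same linear combination of these morphisms induces the given family topologically, and hence in $\cM(\pt)$.

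\pa{7.7.~Proposition.} {\it Every ghost in $\cP$ factors through a good ghost.}

\pf Let $J$ consist of the morphisms of $D(\pt)$ of the form $bcb'$, with $c$ a good ghost in $\cP$. It is an ideal, since good ghosts are closed under direct sums. For $E\in\cM(\pt)$ put $E_w=(\Gr^W_wE)[-w]$. The extension $W_wE/W_{w-2}E$ defines a morphism
$$
e_w(E):E_w\to E_{w-1},
$$
which is natural in $E$. By (5.1)(ii), each component of a ghost in $\cP$ factors through some $e_w(E)$. So it suffices to prove $e_w(E)\in J$ for all $E$ and $w$.

Let $E\to E'$ be a morphism. If it is injective on $\Gr^W_{w-1}$, then $e_w(E')\in J$ implies $e_w(E)\in J$, because this injection splits. Similarly, if it is surjective on $\Gr^W_w$, then $e_w(E)\in J$ implies $e_w(E')\in J$. So the property passes to subquotients, and we may assume $E=H^ma_*P$ as in (6.2).

Each $H^ma_*\Gr^W_lP$ is pure of weight $m+l$ by (5.3). Put $i=w-m$, and consider
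$$
H^ma_*P\leftarrow H^ma_*W_iP\to H^ma_*(W_iP/W_{i-2}P).
$$
The left arrow is surjective on $\Gr^W_w$, and the right arrow is injective on $\Gr^W_{w-1}$. So we may assume that $P$ has only the weights $i$ and $i-1$. Its extension class induces a morphism of $\cP$:
$$
u:K=a_*\Gr^W_iP[-i]\to L=a_*\Gr^W_{i-1}P[1-i].
$$

This morphism is good. Indeed, each of its components comes from a morphism $A_S\tw p\to A_T\tw q=\omega_T\tw{p-n}$ in $D(Y)$, where $\dim S-2p=i$ and $\dim T-2q=i-1$. These equations give $2n=\dim S+\dim T-1$. So one of $S,T$ has dimension $\le n$, and so does $Z=S\cap T$. Since the target is supported on $T$, the morphism factors through the restriction $A_S\tw p\to A_Z\tw p$. Thus (7.5) applies.

By the long exact sequence, $\Gr^W_wE=\Ker H^wu$ and $\Gr^W_{w-1}E=\Coker H^{w-1}u$. Using (5.2.2), choose $\iota:E_w\to K$ and $\pi:L\to E_{w-1}$ which induce the inclusion and the projection on cohomology. Then
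$$
e_w(E)=\pm\,\pi u\iota.
\leqno(7.7.1)
$$
To see this, note that $H^{w-1}\Cone(u\iota)$ is an extension of $\Gr^W_wE$ by $H^{w-1}L$. The morphisms from $\Cone(u\iota)$ to $\Cone(u)$ and to $\Cone(\pi u\iota)$ identify its push-out along $H^{w-1}\pi$ both with $E$ and with the extension defined by $\pi u\iota$.

By semisimplicity and (7.6), there is a good morphism $v:L\to K$ such that $uvu$ and $u$ agree on cohomology. Then $c=u-uvu$ is a good ghost. Since $\pi u$ and $u\iota$ are ghosts, the morphism $(\pi u)v(u\iota):E_w\to E_{w-1}$ is zero by (7.4.1). Therefore $e_w(E)=\pm\,\pi c\iota\in J$.

\pa{7.8.~Theorem.} {\it Assume that every object of the theory $\cM$ is of geometric origin, and that the Hodge type conjecture holds for all smooth projective varieties over $k$. Then $cl:\CH_d(X,A)\to C_d(X)$ is surjective for every variety $X$ and every $d$.}

\pf Let $I$ be the ideal of ghosts in $\cP$, and let $N\subset I$ consist of the good ghosts. By (7.6), every morphism of $\cP$ is the sum of a good morphism and a ghost. By (7.7), every ghost is of the form $bcb'$ with $c\in N$. Decomposing $b$ and $b'$ gives $I\subset N+I^2$. Multiplying, we get
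$$
I^r\subset N+I^{r+1}\quad\text{for }r\ge1.
\leqno(7.8.1)
$$
For fixed $K,L$, we have $I^r(K,L)=0$ for large $r$ by (7.4.1). So every morphism of $\cP$ is good. In particular, any $\alpha:A=h(\pt)\to h(S)\tw p$ is good. It is the image under $\alpha$ of the algebraic class $\id_A$, so it is algebraic. This proves the theorem for smooth projective varieties.

For general $X$ we use noetherian induction. We may assume $X$ reduced and nonempty. Choose a nonempty smooth connected affine open $U\subset X$, and a smooth projective compactification $\bar U$. By (7.1.1) for $\bar U$, every class on $U$ is algebraic. Given a class on $X$, subtract the class of the closure of a cycle which represents its restriction to $U$. By (7.1.1) the difference comes from $C_d(X\setminus U)$, and so it is algebraic.

\sect{\S8. Tensor Product and Vanishing Cycles}

\medskip
This section completes the list of functors lifted in [15]. Once (3.4) is available they can be defined directly, and we follow the constructions of [15, \S\S4--5].

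\pa{8.1.~Definition.} Let $\delta$ be the diagonal of $X$. Put $M\otimes N=\delta^*(M\boxtimes N)$ and $\cHom(M,N)=\bD(M\otimes\bD N)$. These lift the topological functors. By (3.4), the product $\otimes$ is associative and commutative with unit $A_X$, commutes with $f^*$, and satisfies $N\otimes f_!M=f_!(f^*N\otimes M)$.

\pa{8.2.~Proposition.} {\it There is a natural isomorphism $\Hom(N,\bD M)=\Hom(N\otimes M,\omega_X)$. Hence $\cHom(M,-)$ is right adjoint to $(-)\otimes M$.}

\pf For $M,N\in\cM(X)$, the complex $a_!(N\otimes M)$ has no cohomology in positive degrees, because perverse sheaves have no negative extensions. So $\Hom(N\otimes M,\omega_X[m])$ vanishes for $m<0$, and $\For$ is injective on it for $m=0$. By Mayer--Vietoris, the evaluation $\bD M\otimes M\to\omega_X$ lifts if it does so locally. Locally it lifts by (1.1)(iv), applied to the direct image of $M$ in an affine space.

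For a complex $M$, put $C=\bD M\boxtimes M$. By the same vanishing, a morphism from the stupid truncation $\sigma_{\le0}C$ to $\delta_*\omega_X$ amounts to a morphism $C^0\to\delta_*\omega_X$ which is zero on $C^{-1}$. By the injectivity, the termwise evaluations, with the usual signs, have this property and are compatible with morphisms of complexes. So the evaluation lifts for all $M$, and it defines the natural map of the proposition.

To prove bijectivity we may assume, by d\'evissage, that $M=f_!L$. Here $f:S\to X$ is a locally closed embedding, $S$ is smooth of pure dimension $n$, and $\For L$ is a local system. Put $L^\vee=(\bD L)\tw{-n}$. We have the evaluation $L^\vee\otimes L\to A_S$. Duality gives $A_S\to\delta^!K$ with $K=L\boxtimes\bD L$. The natural morphism $\delta^!A_{S\times S}\otimes\delta^*K\to\delta^!K$ is invertible by conservativity, so $\delta^!K=L\otimes L^\vee$ by (4.3). Thus the coevaluation lifts too, and $(-)\otimes L^\vee$ is right adjoint to $(-)\otimes L$ by (1.3). By the projection formula, $\Hom((-)\otimes M,\omega_X)$ is represented by $f_*(\omega_S\otimes L^\vee)$. The morphism from $\bD M$ to this object is invertible by conservativity.

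\pa{8.3.} Let $G=\bA^1\setminus\{0\}$, and let $p:G\times G\to G$ be the second projection. Restriction to $\{1\}\times G$ and to the diagonal gives $p_*A_{G\times G}\to A_G\oplus A_G$. Its cone $L$ is an extension of $A_G(-1)$ by $A_G$, and it lifts the indecomposable unipotent local system of rank $2$. The objects $L_n=\Sym^nL$ form an inductive system. So do the direct images $K_m$ of $A_G$ under $t\mapsto t^m$, ordered by divisibility.

Let $g$ be a function on $X$, and let $i,j$ be the inclusions of $g^{-1}(0)$ and of its complement. For $M\in\cM(X)$ put
$$
\aligned
\psi_gM&=\varinjlim_{m,n}H^{-1}i^*j_*\bigl(j^*M\otimes g^*(K_m\otimes L_n)\bigr),\\
\varphi_{g,1}M&=\varinjlim_nH^{-1}i^*\Cone\bigl(M\to j_*(j^*M\otimes g^*L_n)\bigr).
\endaligned
\leqno(8.3.1)
$$
Define $\psi_{g,1}$ by fixing $m=1$. For a quasi-unipotent perverse sheaf these systems are eventually constant, and their limits are the perverse nearby and unipotent vanishing cycles, which are exact functors (see [2] [11]). Since $\For$ is faithful and exact, the systems are eventually constant in $\cM(g^{-1}(0))$, and their limits are exact functors of $M$. By (1.2.1) they extend to the derived categories and lift the topological functors. The morphism $\rm can$ is induced by the inclusion into the cone, and $N$ and $\rm Var$ are induced by $L_n\to L_{n-1}(-1)$.

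\rmk A theory may also be given only on smooth varieties, as in [15, (1.1)]. Sections 2--4 and 8 apply in that case too, if $K_Z$ is used in place of $i_*i^*K$ when $Z$ is singular.

\end{document}
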